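# Partitions inside an arbitrary rectangle: uniform asymptotics, log-concavity, and Bergeron's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melczer, Panova and Pemantle found the asymptotic number of partitions of $n$ inside an $m\times\ell$ rectangle when $\ell\asymp m\asymp\sqrt n$. We remove all restrictions on the relative sizes of $\ell,m,n$, obtain the optimal error term, and give an expansion to all orders. We also find the first and second differences, up to and including the middle coefficient. As applications, we determine the exact range of log-concavity for all large rectangles, prove a conjecture of Canfield, Janson and Zeilberger, and prove the Bergeron–Zanello conjecture with at most finitely many exceptions.

## 1. Introduction

Let $N_n=N_n(\ell,m)$ count the partitions of $n$ with at most $m$ parts, each at most $\ell$. Then
$$G(q)=G_{\ell,m}(q)=\sum_n N_nq^n=\prod_{j=1}^m\frac{1-q^{\ell+j}}{1-q^j}.$$
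Put $M=\ell m$, so that $N_n=N_{M-n}$, and put
$$g_n=g_n(\ell,m)=N_n-N_{n-1},\qquad \kappa=\kappa(n)=\min\{\ell,\ m,\ \sqrt n,\ \sqrt{M-n}\}.$$
For $n\le M/2$, $g_n$ is the Kronecker coefficient $g((m^\ell),(m^\ell),(M-n,n))$.

### Previous results

* Melczer, Panova and Pemantle [MPP] found $N_n$ up to a factor $1+o(1)$ when $(\ell/m,n/m^2)$ stays in a compact subset of $\{x\ge 2y>0\}$. They found $g_n$ under the further hypothesis $|n-M/2|/m\to\infty$. Pak and Panova [PP] gave a general lower bound for $g_n$, which is not asymptotically sharp.
* Jiang and Wang [JW] found $N_n$ with relative error $O(n^{-1/4+\varepsilon})$ when $\ell,m\ge4\sqrt n$. See also Richmond [R].
* Szekeres [Sz] treated $\ell\ge n$, and Stanley and Zanello [SZ] treated fixed $m$.
* Takács [T] and Canfield, Janson and Zeilberger [CJZ] proved local limit theorems near $n=M/2$. The latter requires $m\le\ell\le Ce^{cm}$.
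* Log-concavity [CJZ] and real-rootedness of Jensen polynomials (Ono [O]) were known in central windows around $M/2$.

### New results

Let $h(z)=z/(e^z-1)$. On the real line $h''$ is even and positive, and $-h'$ decreases from $1$ to $0$. Define
$$\mu_0(t)=-\int_0^m\!\!\int_0^\ell h'((u+v)t)\,dv\,du,\qquad V(t)=-\mu_0'(t)>0 .$$
Then $\mu_0(-t)=M-\mu_0(t)$. Let $\tau:(0,M)\to\mathbb R$ be the inverse of $\mu_0$, so that $\tau(y)\ge0$ for $y\le M/2$. For $t>0$, and by continuity at $t=0$, set
$$F(t)=\int_0^m\!\!\int_0^\ell\frac{t\,dv\,du}{e^{(u+v)t}-1}=\frac1t\sum_{j\ge1}\frac{(1-e^{-j\ell t})(1-e^{-jmt})}{j^2},\qquad R(t)=\frac{t\,(1-e^{-(\ell+m)t})}{(1-e^{-\ell t})(1-e^{-mt})}.$$
Thus $F'=-\mu_0$ and $F''=V$.

**Theorem 1.** There is an absolute constant $\kappa_0$ such that, for all $\ell,m$ and $n\le M/2$ with $\kappa\ge\kappa_0$,
$$N_n=\frac{e^{F(\tau)+n\tau}}{2\pi}\sqrt{\frac{R(\tau)}{V(\tau)}}\,\bigl(1+O(1/\kappa)\bigr),\qquad \tau=\tau(n).$$
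The implied constant is absolute.

In the regimes of [MPP] and [JW] this is their main term. The parameters of [MPP] are $d=m\tau$ and $e^{-c}=(1-e^{-\ell\tau})/(1-e^{-(\ell+m)\tau})$.

Neither the condition $\kappa\to\infty$ nor the order of the error can be improved. Indeed, fix $m$, let $\ell\to\infty$, and then let $n\to\infty$. The main term is asymptotic to $e^{2m}(n/m^2)^m/(2\pi n)$, while $N_n\sim n^{m-1}/(m!\,(m-1)!)$. The ratio of $N_n$ to the main term therefore tends to $2\pi m^{2m+1}e^{-2m}/m!^2$. This is less than $1$ and equals $1-\frac1{6m}+O(m^{-2})$.

For the full expansion, let
$$K(t)=\log G(e^{-t}),\qquad\mu=-K'(t),\qquad\sigma^2=K''(t),\qquad\lambda_j=(-1)^jK^{(j)}(t)/\sigma^j .$$
Define the Edgeworth polynomials $Q_j$ by
$$\exp\Bigl(\sum_{j\ge1}\frac{\lambda_{j+2}\,y^{j+2}}{(j+2)!}\,\epsilon^j\Bigr)=\sum_{j\ge0}Q_j(y)\epsilon^j. \tag{1}$$
Let $e_j=\mathbb E\,Q_{2j}(iZ)$, where $Z$ is standard normal. For example, $e_0=1$ and $e_1=\lambda_4/8-5\lambda_3^2/24$.

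**Theorem 2.** Fix $J\ge1$. Let $n\le M/2$ and $\kappa\ge\kappa_0(J)$, and choose $t\ge0$ with $\mu(t)=n$. Then $e_j=O_j(\kappa^{-j})$ and
$$N_n=\frac{G(e^{-t})e^{nt}}{\sqrt{2\pi}\,\sigma}\Bigl(\sum_{j<J}e_j+O_J(\kappa^{-J})\Bigr).$$

**Theorem 3.** For $\kappa\ge\kappa_0$ the following hold, with absolute implied constants.

(a) $\displaystyle\log\frac{N_n^2}{N_{n-1}N_{n+1}}=\frac{1+O(1/\kappa)}{V(\tau(n))}$.

(b) If $n\le M/2$, then $g_n=\tau(n-\tfrac12)\,N_n\,\bigl(1+O(1/\kappa)\bigr)$.

(c) If $\kappa\ge\kappa_0(D)$, the Jensen polynomial $\sum_{j=0}^D\binom DjN_{n+j}X^j$ has $D$ distinct real roots.

Part (b) includes $n=M/2$, where $g_n$ is the dimension of the space of degree $m$ invariants of a binary form of degree $\ell$. Since $V(0)=\ell m(\ell+m)/12$, for even $M$ we get
$$g_{M/2}=\frac{6\sqrt3}{\pi\ell^2m^2(\ell+m)}\,\frac{(\ell+m)^{\ell+m}}{\ell^\ell m^m}\Bigl(1+O\Bigl(\frac1{\min(\ell,m)}\Bigr)\Bigr).$$

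**Corollary 4.** There is $m_0$ such that, for all $\ell,m\ge m_0$,
$$N_n^2>N_{n-1}N_{n+1}\qquad(26\le n\le M-26).$$
The inequality fails at $n=25$ and $n=M-25$.

The next statement is Conjecture 1.4 of [CJZ].

**Theorem 5.** Let $I$ be the number of inversions of a uniformly random word with letter multiplicities $a_1\ge\dots\ge a_r\ge1$, where $r\ge2$. Let $\mu_I$ and $\sigma_I^2$ be its mean and variance. Uniformly in all parameters and all integers $n$,
$$\Pr(I=n)=\frac1{\sqrt{2\pi}\,\sigma_I}\Bigl(e^{-(n-\mu_I)^2/2\sigma_I^2}+O\Bigl(\frac1{a_2+\dots+a_r}\Bigr)\Bigr).$$

Finally, let $a<b\le c<d$ be positive integers with $ad=bc$. Bergeron's conjecture says that $\binom{b+c}{b}_q-\binom{a+d}{a}_q$ has nonnegative coefficients. Zanello [Z] conjectured that the coefficients are also unimodal, and proved both statements for $a\le3$. See [AB] for recent work on the specialization $q=1$.

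**Theorem 6.** For all but finitely many such quadruples $(a,b,c,d)$, the coefficients of $\binom{b+c}{b}_q-\binom{a+d}{a}_q$ are nonnegative and unimodal.

We have not computed $\kappa_0$, $m_0$, or a bound on the possible exceptions in Theorem 6.

The proofs use exponential tilting, as in [MPP], and the classical Edgeworth method. The main new ingredient is Proposition 9, a bound for $G$ on a whole circle that is uniform in the radius and in the shape of the rectangle.

**Conventions.** We assume $m\le\ell$, by symmetry. The letters $C$ and $\delta$ denote positive constants that may change from line to line. They, and the constants in $O$ and $\asymp$, are absolute unless stated otherwise.

## 2. The two scales

For $t\ge0$ put
$$k=\min(m,1/t),\qquad w=\min(\ell,1/t).$$
Then $k=\min(m,w)$ and $tw\le1$.

**Lemma 7.**

(i) For real $1\le m\le\ell$ and $t\ge0$, we have $\mu_0\asymp kw$, $V\asymp kw^2$, $R\asymp1/k$, and
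$$\int_0^m\!\!\int_0^\ell(u+v)^{j-1}\,|h^{(j)}((u+v)t)|\,dv\,du\le C_j\,kw^j\qquad(j\ge1). \tag{2}$$

(ii) For integers $1\le m\le\ell$ and $0\le t\le1$, the function $K$ is analytic on the disc $|s-t|\le1/(2w)$, and $|K'(s)|\le Ckw$ there. Moreover
$$\mu\asymp kw,\qquad\sigma^2\asymp kw^2,\qquad\mu-\mu_0=O(w),\qquad\sigma^2-V=O(w^2).$$

*Proof.* Let $|s-t|\le1/(2w)$ and $0\le y\le2\ell$. If $w=1/t$, then $|\arg s|\le\pi/6$ and $\Re s\ge1/(2w)$. If $w=\ell$, then $|ys|\le3$ and $y/w\le2$. In both cases $ys$ avoids the zeros of $E(z)=(1-e^{-z})/z$, and $|h^{(j)}(ys)|\le C_je^{-y/(4w)}$. Hence
$$y^{j-1}|h^{(j)}(ys)|\le C_jw^{j-1}e^{-y/(8w)}. \tag{3}$$
Integrating gives (2).

Since $G(e^{-s})=\binom{\ell+m}m\prod_{u=1}^mE((\ell+u)s)/E(us)$, the function $K$ is analytic on the disc, and
$$K'(s)=\frac1s\sum_{u=1}^m\bigl(h((\ell+u)s)-h(us)\bigr)=\sum_{u=1}^m\int_0^\ell h'((u+v)s)\,dv .$$
So (3) gives the upper bounds for $K',\mu,\sigma^2,\mu_0$ and $V$. For the lower bounds, the integrands defining $\mu,\sigma^2,\mu_0,V$ are positive. Restrict them to $u\le k$ and $w/2\le v\le w$, where $(u+v)t\le2$.

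A sum over $u$ differs from the corresponding integral by at most the integral of the absolute value of the $u$-derivative. By (2), this gives $|\mu-\mu_0|\le Ctkw\le Cw$ and $|\sigma^2-V|\le Ckw\le Cw^2$, where we also use the pointwise bound on $h''$ and $h'''$ above. Finally, $R\asymp1/k$ follows from $1-e^{-y}\asymp\min(y,1)$. ∎

If $k=m$ then $kw\ge m^2$, and if $k<m$ then $w=k$. So $k=\min(m,\sqrt{kw})$. Therefore, for $0<y\le M/2$ and $t=\tau(y)$,
$$k\asymp\kappa(y),\qquad kw\asymp y,\qquad t=O(1/\kappa(y)),\qquad V\asymp y^2/\kappa(y). \tag{4}$$
Since $\tau'=-1/V(\tau)$ and $\tau(M/2)=0$, it follows that
$$\tau(y)\asymp\int_y^{M/2}\frac{\min(m,\sqrt z)}{z^2}\,dz. \tag{5}$$

**Lemma 8.** For $0\le t\le1$, $\ K(t)=F(t)+\frac12\log\frac{R(t)}{2\pi}+O(1/k)$.

*Proof.* By continuity assume $t>0$. Let $f(u)=\log\frac{1-e^{-ut}}t=\log u+\log E(ut)$. The function $(\log E)''$ is absolutely integrable on $(0,\infty)$. Apply Stirling's formula to $\log u$ and the trapezoid rule to $\log E(ut)$. For every positive integer $a$ this gives
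$$\sum_{u=1}^af(u)=\int_0^af(u)\,du+\frac{f(a)+\log2\pi}2+O(t+1/a).$$
Take this with $a=\ell+m$, and subtract the cases $a=\ell$ and $a=m$. The left side becomes $K(t)$. The integrals combine to $\int_0^m\int_0^\ell f'(u+v)\,dv\,du=F(t)$, and the boundary terms combine to $\frac12\log(R/2\pi)$. ∎

## 3. A uniform bound on the circle

Let $x=e^{-t}$, $q=xe^{i\theta}$ and $\varphi(\theta)=G(q)/G(x)$.

**Proposition 9.** For all $1\le m\le\ell$, $0\le t\le1$ and $|\theta|\le\pi$,
$$|\varphi(\theta)|\le C\,(1+Y^2)^{-\delta k},\qquad\text{where }Y=\min\bigl(w|\theta|,\sqrt{w/k}\bigr).$$

The use of Cauchy's formula in a second variable comes from [CJZ, Lemma 4.4], where it gives an exponential bound at $t=0$. Step 2 below extends that bound to all $t\le1$. Step 3 uses a larger radius to gain the extra decay needed for thin rectangles.

*Proof.* By continuity assume $t>0$. Let $S(q)=1+q+\dots+q^\ell$, so that $S(x)\asymp w$. For $|z|<1$,
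$$H(z,q):=\sum_{j\ge0}G_{\ell,j}(q)z^j=\prod_{j=0}^\ell\frac1{1-zq^j}=\exp\sum_{j\ge1}\frac{S(q^j)z^j}j .$$
Keeping only the first term in the exponent gives
$$G_{\ell,j}(x)\ge S(x)^j/j!. \tag{6}$$
For $0<r<1$, Cauchy's inequality gives
$$|G(q)|\le r^{-m}\exp\Bigl(r|S(q)|+\sum_{j\ge2}\frac{S(x^j)r^j}j\Bigr)=r^{-m}H(r,x)\,e^{-r(S(x)-|S(q)|)}. \tag{7}$$

*Step 1: small angles.* By Lemma 7(ii) and Taylor's theorem, there is an absolute $\varepsilon\in(0,1/4)$ such that, for $w|\theta|\le\varepsilon$,
$$\log|\varphi(\theta)|=-\sigma^2\theta^2/2+O(kw^3|\theta|^3)\le-\delta kw^2\theta^2 .$$
This proves the proposition for these $\theta$.

*Step 2: if $w|\theta|\ge\varepsilon$, then $|\varphi(\theta)|\le Ce^{-\delta k}$.* Let $W=\lfloor w\rfloor+1\ge2$. Then
$$S(x)^2-|S(q)|^2=\sum_{0\le j,j'\le\ell}x^{j+j'}\bigl(1-\cos(j-j')\theta\bigr)\ge e^{-2}\sum_{0\le j,j'<W}\bigl(1-\cos(j-j')\theta\bigr).$$
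If $W|\theta|\ge2\pi$, the last sum is at least $W^2-\pi^2/\theta^2\ge3W^2/4$. Otherwise consider the pairs with $W/4\le|j-j'|\le W/2$. There are at least $\delta W^2$ of them, and each has $\varepsilon/4\le|(j-j')\theta|\le\pi$. In both cases
$$S(x)-|S(q)|\ge\delta w. \tag{8}$$

Suppose first that $mt\le\sqrt k$, so that $m=k\max(1,mt)\le k^{3/2}$. Take
$$r=\frac{1-x^m}{1-x^{\ell+m}}\asymp\frac kw,$$
and let $\xi$ be a random variable with $\Pr(\xi=j)=G_{\ell,j}(x)r^j/H(r,x)$. The ratio
$$\frac{G_{\ell,j}(x)}{G_{\ell,j-1}(x)}=1+\frac{1-x^\ell}{x^{-j}-1}$$
decreases in $j$ and equals $1/r$ at $j=m$. So $m$ is a mode of $\xi$. Comparing a sum with an integral,
$$\mathbb E\xi=\sum_{j=0}^\ell\frac{rx^j}{1-rx^j}\le\frac r{1-r}+\frac1t\log\frac{1-rx^\ell}{1-r}\le e^{mt}+m\le Ce^{\sqrt k}.$$
Markov's inequality gives $\Pr(\xi\le2\mathbb E\xi)\ge1/2$, so $\Pr(\xi=m)\ge\delta e^{-\sqrt k}$. By (7) and (8),
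$$|\varphi(\theta)|\le\frac{e^{-r(S(x)-|S(q)|)}}{\Pr(\xi=m)}\le Ce^{\sqrt k-\delta k}.$$
This is the required bound, after adjusting $C$ and $\delta$.

Suppose next that $mt>\sqrt k$. Then $k=w=1/t$ and $\sum_{j>m}x^j\le ke^{-\sqrt k}\le C$. In the product for $\varphi$, the numerator factors of $G$ contribute at most $\prod_{j>\ell}\frac{1+x^j}{1-x^j}\le C$. Expanding the logarithm shows that $(1-x^j)/|1-q^j|\le\exp(\Re q^j-x^j)$. Hence, by (8),
$$|\varphi(\theta)|\le C\exp\bigl(\Re S(q)-S(x)\bigr)\le Ce^{-\delta k}.$$

*Step 3: large $Y$.* Let $Y\ge2$. Then $w>k$, so $k=m$. Take $r=Ym/w\le1/Y\le1/2$ in (7). Since $|S(q)|\le2/|1-q|\le C/|\theta|$, we have
$$r|S(q)|\le\frac{CYm}{w|\theta|}\le Cm,\qquad\sum_{j\ge2}\frac{S(x^j)r^j}j\le S(x)r^2\le\frac{CY^2m^2}w\le Cm .$$
By (6), $G(x)\ge(\delta w/m)^m$. Thus $|\varphi(\theta)|\le(C_1/Y)^m$ for an absolute constant $C_1$. If $Y\ge\max(2,C_1^2)$, this is at most $Y^{-m/2}\le(1+Y^2)^{-k/6}$. For smaller $Y$, Steps 1 and 2 give the proposition. ∎

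## 4. The local expansion

Let $\psi(u)=e^{-iu\mu/\sigma}\varphi(u/\sigma)$ for $|u|\le\pi\sigma$, and $\psi(u)=0$ otherwise. Fourier inversion gives, for every integer $j$,
$$N_j=\frac{G(e^{-t})e^{jt}}\sigma\,\rho\Bigl(\frac{j-\mu}\sigma\Bigr),\qquad\rho(z)=\frac1{2\pi}\int_{\mathbb R}\psi(u)e^{-iuz}\,du. \tag{9}$$
The function $\rho$ is real on $\mathbb R$. The function $\psi$ has the following two properties.

**(A)** For $|u|\le\delta\sqrt k$, $\ \psi(u)=\exp\bigl(-u^2/2+\sum_{j\ge3}\lambda_j(iu)^j/j!\bigr)$, where $|\lambda_j|/j!\le C^jk^{1-j/2}$.

**(B)** For every $J$, if $k\ge k_0(J)$, then $|\psi(u)|\le C_J(1+|u|)^{-J}$ for all real $u$.

Property (A) follows from Lemma 7(ii) and Cauchy's estimates.

For (B), put $v=kY^2=\min(kw^2\theta^2,w)$. We have both $\sigma|\theta|\le C\sqrt k\,w|\theta|$ and $\sigma|\theta|\le Cw^{3/2}$, so $1+\sigma|\theta|\le C(1+v)^{3/2}$. Since $(1+v/k)^k$ increases with $k$, Proposition 9 gives $|\varphi(\theta)|\le C(1+v/k_0)^{-\delta k_0}$ for $k\ge k_0$. Now take $k_0=3J/(2\delta)$.

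**Lemma 10.** Let $\psi$ be any measurable function satisfying (A) and (B). Fix $J\ge1$ and $p\ge0$. For large $k$,
$$\int_{\mathbb R}(1+|u|)^p\,\Bigl|\psi(u)-e^{-u^2/2}\sum_{j<J}Q_j(iu)\Bigr|\,du=O_{J,p}(k^{-J/2}).$$

*Proof.* Put $y=iu$ in (1). By the bound on $\lambda_j$, the exponent has modulus at most $1$ when $|\epsilon|\le\delta\sqrt k/(1+|u|)^3$. Cauchy's estimates then give
$$|Q_j(iu)|\le e\,\bigl(C(1+|u|)^3/\sqrt k\bigr)^j\qquad(u\in\mathbb R). \tag{10}$$
For $|u|\le k^{1/7}$ and large $k$ we may set $\epsilon=1$. The integrand is then $O\bigl(k^{-J/2}(1+|u|)^{p+3J}e^{-u^2/2}\bigr)$. For $|u|>k^{1/7}$, bound $\psi$ by (B) with exponent $p+4J+1$, and bound the other terms by (10). ∎

Let $\phi$ be the standard normal density. Since $Q_1(y)=\lambda_3y^3/6$, the case $J=p=2$ gives
$$\rho(z)=\phi(z)\Bigl(1+\frac{\lambda_3}6(z^3-3z)\Bigr)+O(1/k). \tag{11}$$
This is uniform in $z\in\mathbb R$, and the first two derivatives of the error are also $O(1/k)$.

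## 5. Proofs of Theorems 1, 2, 3 and 5

**Proof of Theorem 1.** Take $t=\tau(n)$. By (4), $k\asymp\kappa$, and $t\le1$ if $\kappa_0$ is large. Lemma 7 gives $z=(n-\mu)/\sigma=O(k^{-1/2})$ and $\sigma^2=V(1+O(1/k))$. Since $\lambda_3=O(k^{-1/2})$, (11) gives $\rho(z)=(2\pi)^{-1/2}(1+O(1/k))$. Substitute this and Lemma 8 into (9). ∎

**Proof of Theorem 2.** The function $\mu$ is decreasing, with $\mu(0)=M/2$ and $\mu(1)=O(1)$. So $t\le1$ when $\kappa$ is large. Lemma 7 gives $n\asymp kw$, hence $k\asymp\kappa$. Use (9) with $j=n$, and evaluate $\rho(0)$ by Lemma 10 with $2J$ in place of $J$. For odd $j$ the polynomial $Q_j$ is odd and contributes nothing. The bound on $e_j$ follows from (10). ∎

**Proof of Theorem 3.** (a) By symmetry assume $n\le M/2$, and take $t=\tau(n)$. By (9) and the mean value theorem for second differences,
$$\log\frac{N_n^2}{N_{n-1}N_{n+1}}=-\sigma^{-2}(\log\rho)''(\zeta)$$
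for some $\zeta$ within $1/\sigma$ of $(n-\mu)/\sigma$. Thus $\zeta=O(k^{-1/2})$. By (11),
$$(\log\rho)''(\zeta)=-1+\lambda_3\zeta+O(1/k)=-1+O(1/k).$$
Together with $\sigma^2=V(1+O(1/k))$, this proves (a).

(b) By Lemma 7(i) and symmetry, the derivative of $\log V(\tau(y))$ has modulus $|V'|/V^2=O(1/\min(y,M-y))$. Since $\tau'=-1/V(\tau)$, part (a) gives, for $n\le j\le M-n$,
$$\log\frac{N_j}{N_{j-1}}-\log\frac{N_{j+1}}{N_j}=\bigl(\tau(j-\tfrac12)-\tau(j+\tfrac12)\bigr)\bigl(1+O(1/\kappa(n))\bigr).$$
Here we used $\kappa(j)\ge\kappa(n)$. All the main terms are positive, so summing over $j$ preserves the relative error. Both sides telescope. Using $N_j=N_{M-j}$ and $\tau(M-y)=-\tau(y)$, we obtain
$$2\log(N_n/N_{n-1})=2\tau(n-\tfrac12)\bigl(1+O(1/\kappa)\bigr).$$
Since $\tau(n-\frac12)=O(1/\kappa)$, part (b) follows.

(c) We show convergence to a Hermite polynomial, following the idea of [GORZ]. Reversing the polynomial if necessary, assume $n\le M/2$. Choose $t$ with $\mu(t)=n$, and substitute $X=-e^{-t}(1+y/\sigma)$. By (9), the Jensen polynomial becomes a positive multiple of
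$$\int_{\mathbb R}\psi(u)\bigl(\sigma(1-e^{-iu/\sigma})-ye^{-iu/\sigma}\bigr)^D\,du .$$
As $\kappa\to\infty$ we have $\sigma\to\infty$. By Lemma 10, this real polynomial in $y$ converges coefficientwise to
$$\int_{\mathbb R} e^{-u^2/2}(iu-y)^D\,du=(-1)^D\sqrt{2\pi}\,\mathrm{He}_D(y).$$
The limit has $D$ distinct real roots, and this property is stable under small real perturbations. ∎

**Proof of Corollary 4.** Take $m_0>\max(\kappa_0^2+1,26)$ and assume $n\le M/2$. If $n\ge\kappa_0^2$, apply Theorem 3(a), with $\kappa_0$ large enough that its right side is positive. For $n<m_0$, the numbers $N_{n-1},N_n,N_{n+1}$ are values of the partition function $p$. By [N, DP], $p(n)^2>p(n-1)p(n+1)$ for all $n\ge26$. On the other hand, $p(25)^2=1958^2<1575\cdot2436=p(24)p(26)$. ∎

**Proof of Theorem 5.** Put $L=\sum a_j$ and $k=L-a_1$. The generating function of inversions is the $q$-multinomial coefficient $\prod_{j\ge2}G_{a_1+\dots+a_{j-1},\,a_j}(q)$. By [CJZ, Lemma 3.1], $kL^2/36\le\sigma_I^2\le kL^2/6$.

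Apply Lemma 7(ii) at $t=0$ to each factor. At $q=e^{-s}$, the logarithmic derivative in $s$ of the product is $O(kL)$ for $|s|\le1/(2L)$. So the standardized characteristic function of $I$, truncated to $|u|\le\pi\sigma_I$, satisfies (A).

Next, split the letters into two classes of total sizes $m\le\ell$ with $k/3\le m\le k$. If $a_1\ge L/3$, separate the first letter from the rest. Otherwise, take an initial segment of letters whose total lies in $[L/3,2L/3]$.

The $q$-multinomial is $G_{\ell,m}(q)$ times the $q$-multinomials of the two classes, which have nonnegative coefficients. The variance belonging to $G_{\ell,m}$ is $\asymp mL^2\asymp\sigma_I^2$. So (B) for $G_{\ell,m}$ implies (B) for $I$. By symmetry $\lambda_3=0$, and (11) proves the theorem for large $k$.

For bounded $k$ it suffices to show that $\Pr(I=n)=O(1/L)$. A partition of a given integer with at most $m$ parts is determined by its last $m-1$ parts. Hence
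$$\Pr(I=n)\le\max_jN_j(\ell,m)\Big/\binom Lm\le\binom{L-1}{m-1}\Big/\binom Lm=\frac mL\le\frac kL .\qquad∎$$

## 6. Proof of Theorem 6

Let $M=ad=bc$. Both Gaussian polynomials are symmetric of degree $M$ with constant term $1$. So it suffices to prove
$$g_n(c,b)\ge g_n(d,a)\qquad(1\le n\le M/2). \tag{12}$$
For $n\le c$, the two sides count the partitions of $n$ with parts in $\{2,\dots,b\}$ and in $\{2,\dots,a\}$ respectively, so (12) holds. We therefore assume $n>c$. By [Z] we may also assume $a\ge4$.

Put $b'=b-a$, $c'=c-a$ and $f=a+d-b-c$. Then $b'c'=af$, so $f$ is a positive integer and
$$c-a\ge\sqrt a. \tag{13}$$

Cases 1 and 2 below cover all $a\ge a_0$, for an absolute constant $a_0$. Cases 3 and 4 cover all but finitely many of the remaining quadruples.

### Case 1: $a$ is large and $n\le\eta a^2$, for a small absolute constant $\eta$

Here the two sides of (12) can be extremely close, so we estimate their difference directly. For $|q|<1$,
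$$\log G_{\ell,m}(q)=\sum_{j\ge1}\frac{q^j(1-q^{j\ell})(1-q^{jm})}{j(1-q^j)} .$$
Also $(1-q^b)(1-q^c)-(1-q^a)(1-q^d)=q^aT(q)$, where
$$T(q)=(1-q^{b'})(1-q^{c'})-q^{b'+c'}(1-q^f)(1-q^a).$$
Hence $(1-q)\log(G_{c,b}/G_{d,a})=q^{a+1}A(q)$, where
$$A(q)=\sum_{j\ge1}\frac{(1-q)\,q^{(j-1)(a+1)}}{j(1-q^j)}\,T(q^j).$$
Let $G_\alpha=G_{d,a}^{1-\alpha}G_{c,b}^\alpha$ on the unit disc, and let $\nu=n-a-1$. By (13), $\nu\ge\sqrt a$. Integrating $\partial G_\alpha/\partial\alpha$ gives
$$g_n(c,b)-g_n(d,a)=\int_0^1[q^\nu]\,A(q)G_\alpha(q)\,d\alpha .$$
We show that the integrand is positive for each $\alpha$.

For $1/a\le t\le1$, both rectangles have $k=w=1/t$. Define $\mu_\alpha,\sigma_\alpha,\psi_\alpha$ from $G_\alpha$ as $\mu,\sigma,\psi$ were defined from $G$. Since $\log G_\alpha$ is a convex combination of the two logarithms, we have $\mu_\alpha\asymp t^{-2}$ and $\sigma_\alpha^2\asymp t^{-3}$, and $\psi_\alpha$ satisfies (A) and (B) with $k=1/t$. If $\eta$ is small and $a$ is large, we can choose $t\in[1/a,1]$ with $\mu_\alpha(t)=\nu$. Then
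$$t=O(a^{-1/4}),\qquad 1/(at)=O(\sqrt\eta).$$

Write $x=e^{-t}$, $q=xe^{i\theta}$, $\omega=1+|\theta|/t$ and $A_0=(1-x^{b'})(1-x^{c'})>0$. For every positive integer $y$ we have $ytx^y\le1-x^y$. Therefore
$$|q^y-x^y|\le\frac{|\theta|}t(1-x^y),\qquad|1-q^y|\le\omega(1-x^y).$$
So the first term of $T(q)$ is $A_0(1+O(\omega|\theta|/t))$. Since $f=b'c'/a$, the second term has modulus at most
$$2\omega ft\,x^{b'+c'}\le\frac{2\omega A_0}{at}.$$
The same bounds at $(jt,j\theta)$ give $|T(q^j)|\le3\omega^2j^2A_0$. Also $|1-q|/|1-q^j|\le\omega$. Hence the terms of $A$ with $j\ge2$ sum to $O(\omega^3A_0e^{-at})$. Altogether,
$$\frac{A(q)}{A_0}=1+O\Bigl(\omega^3\Bigl(\frac{|\theta|}t+\frac1{at}\Bigr)\Bigr).$$
With $\theta=u/\sigma_\alpha$ we have $|\theta|/t=O(\sqrt t\,|u|)$. By Cauchy's formula and Lemma 10, $[q^\nu]AG_\alpha$ is a positive multiple of
$$\int\psi_\alpha(u)\,\frac{A(xe^{iu/\sigma_\alpha})}{A_0}\,du=\sqrt{2\pi}+O\bigl(a^{-1/8}+\sqrt\eta\bigr).$$
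This is positive for small $\eta$ and large $a$. Fix such an $\eta\le1$.

### Case 2: $a$ is large and $\eta a^2\le n\le M/2$

Keep $n$ and $M$ fixed, let $m$ vary over the real interval $[a,b]$, and put $\ell=M/m\ge m$. Throughout this interval $\kappa\ge\sqrt\eta\,a$. With $\tau=\tau(n)$, define
$$\Phi(m)=F(\tau)+n\tau,\qquad\Lambda(m)=\log\tau(n-\tfrac12)+\tfrac12\log\frac{R(\tau)}{V(\tau)} .$$
Theorems 1 and 3(b) give
$$\log\frac{g_n(c,b)}{g_n(d,a)}=\Phi(b)-\Phi(a)+\Lambda(b)-\Lambda(a)+O(1/a). \tag{14}$$
Let $\mathcal D=m\,\frac{d}{dm}$ and $b_1=\min(b,2a)$.

*The change in $\Lambda$.* For $(u,v)\in[0,1]^2$ put $s=mu+\ell v$, so that $|\mathcal Ds|\le s$. The function $\tau(y)$ satisfies
$$y=-M\iint h'(s\tau(y))\,du\,dv .$$
Differentiating at fixed $y\le M/2$, and using $h''>0$, gives $|\mathcal D\tau(y)|\le\tau(y)$. Now
$$R=\frac{\ell+m}M\cdot\frac{E((\ell+m)\tau)}{E(\ell\tau)E(m\tau)},\qquad V=M\iint s\,h''(s\tau)\,du\,dv .$$
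For $z\ge0$ we have $|zE'(z)/E(z)|=|h(z)-1|\le1$, so $\mathcal D\log R=O(1)$. By (2), $|\mathcal DV|\le V+C\tau kw^3=O(V)$. Hence $\mathcal D\Lambda=O(1)$, and so $\Lambda(b)-\Lambda(a)\ge-C\log(b/a)$.

We also have $\Lambda(b)-\Lambda(a)\ge-C$, because $R/V\asymp n^{-2}$ and the integral in (5) is nondecreasing in $m$. The two bounds together give
$$\Lambda(b)-\Lambda(a)\ge-C(b_1-a)/a. \tag{15}$$

*The change in $\Phi$.* Suppose $n<M/2$. Since $F'(\tau)+n=0$, differentiating the series for $F$ gives
$$\mathcal D\Phi=\frac1\tau\sum_{j\ge1}\frac{(1-e^{-j\ell\tau})(1-e^{-jm\tau})}{j^2}\bigl(h(jm\tau)-h(j\ell\tau)\bigr).$$
Every term is nonnegative, so $\Phi$ is nondecreasing.

For $m\le b_1$, (4) gives $m\tau\le C_2$ for some constant $C_2\ge1$. Keep only the indices with $C_2\le jm\tau\le3C_2$. Over these indices $\sum j^{-2}\ge\delta m\tau$, and for each of them $h(jm\tau)-h(j\ell\tau)\ge\delta(1-m/\ell)$. So $\Phi'(m)\ge\delta(1-m^2/M)$ on $[a,b_1]$.

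The function $1-m^2/M$ is concave and nonnegative on $[a,b_1]$. By (13), its value at $a$ is $1-a/d\ge1/(2\sqrt a)$. Therefore
$$\Phi(b)-\Phi(a)\ge\delta(b_1-a)/\sqrt a. \tag{16}$$
This argument applies to real $n$, so (16) extends to $n=M/2$ by continuity.

Since $b_1-a\ge1$, (15) and (16) show that (14) is at least $(b_1-a)(\delta/\sqrt a-C/a)$. This is positive for large $a$. Fix $a_0$ so that Cases 1 and 2 both hold for $a\ge a_0$.

### Case 3: $a<a_0$ and $b\ge b_0$, where $b_0$ is large in terms of $a_0$

Trivially $g_n(d,a)\le(n+1)^{a_0}$. For the other rectangle, $n>c\ge b$ gives $\kappa\ge\sqrt{b_0}$. Take $x=e^{-\tau(n)}$. By (4) and (5), we have $\sigma=O(n)$ and $\tau(n-\frac12)\ge\delta n^{-2}$. So Theorem 3(b), together with (9) and (11), gives
$$g_n(c,b)\ge\delta n^{-3}G_{c,b}(x).$$
Let $j=2a_0+8$ and assume $b_0\ge j$. Then $G_{c,b}(x)\ge G_{c,j}(x)\ge S(x)^j/j!$ by (6). Also $S(x)\asymp w\ge\delta\sqrt n$. Hence $g_n(c,b)\ge\delta(a_0)\,n^{a_0+1}$. Since $n>b_0$, (12) follows when $b_0$ is large.

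### Case 4: $4\le a<b<b_0$ are fixed and $c$ is large

Constants now depend on $a$ and $b$. Write $(q)_j=(1-q)\cdots(1-q^j)$. For fixed $m$, the $q$-binomial theorem gives
$$(1-q)^2G_{\ell,m}(q)=\sum_{j=0}^m(-1)^jq^{j\ell+j(j+1)/2}\,\frac{(1-q)^2}{(q)_j(q)_{m-j}} .$$
Each fraction has a pole of order $m-2$ at $q=1$, with leading term $(1-q)^{2-m}/(j!\,(m-j)!)$. Its other poles lie at roots of unity and have order at most $\lfloor m/2\rfloor$. This order is at most $m-2$ when $m\ge4$, and at most $m-3$ when $m\ge5$.

Let
$$B_m(y)=\frac1{(m-1)!}\sum_j(-1)^j\binom mj(y-j)_+^{m-1}$$
be the density of a sum of $m$ independent uniform variables on $[0,1]$. By partial fractions, uniformly for $0\le r\le M$,
$$N_{r+1}-2N_r+N_{r-1}=\begin{cases}O(\ell^{m-3}),&m\ge4,\\[2pt] \dfrac{\ell^{m-3}}{m!}B_m''(r/\ell)+O(\ell^{m-4}),&m\ge5.\end{cases}$$
Sum over the $L=M-2n+1$ indices $n\le r\le M-n$. The left side sums to $-2g_n$. For $m\ge4$ we get $g_n=O(\ell^{m-3}L)$. For $m\ge5$, the function $B_m''$ is Lipschitz and $B_m$ is symmetric about $m/2$, so
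$$g_n=\frac{\ell^{m-2}}{m!}\,B_m'\Bigl(\frac m2-\frac L{2\ell}\Bigr)+O(\ell^{m-4}L).$$

The identity $B_m'(y)=B_{m-1}(y)-B_{m-1}(y-1)$ shows, by induction from $B_2$, that $B_m'>0$ on $(0,m/2)$. It also gives $B_m''(m/2)=-2B_{m-1}'(m/2-1)<0$. So $B_m'(y)\ge\delta(m/2-y)$ on $[1,m/2]$.

When $n>\ell$, the point $m/2-L/(2\ell)=(n-\frac12)/\ell$ lies in this interval. Since $b\ge5$ and $d=bc/a$, for large $c$ we conclude that
$$g_n(c,b)\ge\delta\,c^{\,b-3}L,\qquad g_n(d,a)\le C\,c^{\,a-3}L .$$
As $b>a$, (12) holds for all large $c$. Only finitely many quadruples lie outside the four cases. ∎
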